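\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{Fact}[thm]{Fact}
\newtheorem{Definition}[thm]{Definition}
\newtheorem{Question}{Question}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}

\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\NS}{\mathrm{NS}_{\omega_1}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}

\title{A short proof that NS can be saturated and $\Delta_1$-definable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
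We give a new proof of Hoffelner's theorem that, if $M_1$ exists, there is a
model of $\ZFC$ in which $\NS$ is $\aleph_2$-saturated and $\Delta_1$-definable
from the parameter $\omega_1$. We also reprove his version for an arbitrary
universe with a Woodin cardinal, where the parameters are a ladder system and a
full Suslin tree. The main tool is a ccc forcing which adds a sequence of
$\aleph_1$ many $F_\sigma$ sets such that the stationary sets are exactly the
uncountable traces of reals on this sequence.
\end{abstract}

\section{Introduction}

The nonstationary ideal $\NS$ is \emph{saturated} if $P(\omega_1)/\NS$ has no
antichain of size $\aleph_2$. Foreman, Magidor and Shelah \cite{FMS} derived
saturation from Martin's Maximum, and Shelah \cite{Sh} forced it from one Woodin
cardinal. A different problem concerns the complexity of the ideal. Being
nonstationary is a $\Sigma_1$ property over $H(\omega_2)$, since a club
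witnesses it. So $\NS$ is $\Delta_1$-definable just in case stationarity has
witnesses too. The consistency of this, with a parameter, goes back to the
canary tree \cite{MS,HR}; see \cite{Lu} for a survey.

Both properties hold if $\NS$ is $\omega_1$-dense, which Woodin \cite{Wo}
obtained from infinitely many Woodin cardinals. Answering a question of
S.~D.~Friedman and L.~Wu, Hoffelner \cite{Ho} showed that one Woodin cardinal is
enough. The purpose of this article is to give a simpler proof of his two
theorems.

\begin{TheoremA}
If $M_1$ exists, then it has a generic extension in which $\NS$ is saturated and
$\Delta_1$-definable over $H(\omega_2)$ from the parameter $\omega_1$.
\end{TheoremA}

\begin{TheoremB}
Let $\delta$ be a Woodin cardinal, $\vec C$ a ladder system on $\omega_1$, and
$T$ a full Suslin tree. Some semiproper forcing of size $\delta$ makes $\NS$
saturated and $\Delta_1$-definable over $H(\omega_2)$ from $\vec C$ and $T$.
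\end{TheoremB}

The original proof interleaves Shelah's iteration with the coding of Caicedo and
Veli\v{c}kovi\'c \cite{CV}, almost disjoint coding, and the addition of Suslin
trees. This gives a definable $\omega_2$-sequence of independent Suslin trees,
into which a second iteration writes the stationary sets. A class of suitable
models, itself coded generically, lowers the complexity of the result to
$\Sigma_1$. Saturation survives the second iteration by Chang's Conjecture,
which is verified with games. The later constructions in \cite{HLSW} and
\cite{Ho2}, which add Martin's Axiom and a projective wellorder respectively,
build on the same machinery. We do not reprove these additions.

Our proof also has two iterations, but it uses no Caicedo--Veli\v{c}kovi\'c
coding, no long sequence of trees, no suitable models and no games. The first
iteration repeats a single forcing and needs no bookkeeping. One argument shows
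that it makes $\NS$ saturated in all further ccc extensions. The second
iteration is ccc. It adds a function $D:\omega_1\times\omega^{<\omega}\to 2$
such that, if we call
\[
 \tr(x)=\{\alpha<\omega_1 : D(\alpha,x\res m)=0
          \text{ for all but finitely many } m\}
\]
the \emph{trace} of $x\in\omega^\omega$, then
\begin{equation}\tag{$*$}
 S\subseteq\omega_1\text{ is stationary}\iff
 S\text{ is uncountable and }\exists x\in\omega^\omega\,(S=\tr(x)).
\end{equation}
This is already a $\Sigma_1$ definition from $D$. The ladder system and the tree
serve only to define $D$. Finally, over $M_1$, an appeal to
$\Sigma^1_3$-absoluteness replaces the comparison of mice in the generic
extension.

Several ideas are borrowed. The division into two iterations, the coding of a
real into countably many independent Suslin trees, and the use of
$M_1|\omega_1$ to remove parameters are from \cite{Ho}. Two trees per bit are
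used as in \cite{Ho3}. The plan of adding a generic parameter, then adding
witnesses, and showing that no false witness appears is that of \cite{MS}; see
also \cite{HLSW2}. Our forcings in the second iteration are forms of almost
disjoint coding \cite{JS}. The closest precedent for the key
Lemma~\ref{key} is Harrington's way of making a given set of reals an
intersection of $\aleph_1$ Borel sets (\cite{Ha}, see \cite[\S25]{Mi}). The first
iteration adapts Shelah's argument, as presented in \cite{Sch}, and the forcing
for Todor\v{c}evi\'c's Strong Reflection Principle (see \cite{FJ}). The
combinatorial approach to ccc-indestructible saturation goes back to Baumgartner
and Taylor \cite{BT}. No result of \cite{Ho} is assumed. Apart from textbook
material we use only Facts~\ref{nice}, \ref{woodin}, \ref{ms} and~\ref{steel}.

\section{Preliminaries}

Definability always refers to $(H(\omega_2),\in)$, where the $\Sigma_1$ formulas
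are closed under bounded quantification. We call $X$ a
\emph{$\Sigma_1(p)$-singleton} if $\{X\}$ is $\Sigma_1$-definable from $p$. Such
an $X$ can be eliminated, in favour of $p$, from any $\Sigma_1$ definition. A
\emph{ladder system} assigns to every countable limit ordinal a cofinal subset
of order type $\omega$.

\subsection{Suslin trees}

All trees are normal. In particular every node splits and has extensions on all
higher levels. A sequence $\vec T=(T_n:n<\omega)$ of trees is \emph{independent}
if the levelwise product of any finitely many of its terms, with distinct
indices, is Suslin. The product of the corresponding forcings is then ccc, since
the levelwise product is dense in it.

A Suslin tree $T$ is \emph{full} if the levelwise product of the cones above any
finitely many distinct nodes of one level is Suslin. As usual, a tree given as a
parameter has underlying set $\omega_1$. If $T$ is full, the cones above the
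first $\omega$ nodes of level $\omega$ form an independent sequence. This
sequence is a $\Sigma_1(T)$-singleton in every $\omega_1$-preserving extension.

\subsection{Nice iterations}

We use Miyamoto's variant of revised countable support, through the following
properties only.

\begin{Fact}[Miyamoto \cite{Miy}]\label{nice}
Let $(\bP_\xi:\xi\le\delta)$ be a nice iteration of semiproper forcings.
\begin{enumerate}
\item For $\xi\le\eta\le\delta$, the quotient $\bP_\eta/G_\xi$ is semiproper in
$V[G_\xi]$.
\item If each iterand is forced to preserve Suslin trees, then $\bP_\delta$
preserves Suslin trees.
\item If $\kappa\le\delta$ is Mahlo and $|\bP_\xi|<\kappa$ for all $\xi<\kappa$,
then $\bP_\kappa$ is the direct limit of the earlier stages and is $\kappa$-cc.
\end{enumerate}
\end{Fact}

The first two items are in \S4 and \S5 of \cite{Miy}. For the third, a condition
in a nice limit is given by a tree of height $\omega$ of antichains from earlier
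stages. At an inaccessible stage whose predecessors are all small, such a tree
is bounded, so the limit is direct. The chain condition then follows from
\cite[Theorem 16.30]{Je}.

\subsection{Large cardinals}

The following facts can be found in \cite[\S26 and \S15]{Ka}. The closure of $M$
in the first is obtained by passing to the ultrapower by an extender of length
$\mu$.

\begin{Fact}\label{woodin}
Let $\delta$ be Woodin and $A\subseteq V_\delta$. Stationarily many
$\kappa<\delta$ have the following property. For each inaccessible
$\mu\in(\kappa,\delta)$ there is an elementary $j:V\to M$ with critical point
$\kappa$ such that $j(\kappa)\ge\mu$, $V_\mu\subseteq M$,
${}^\kappa M\subseteq M$ and $j(A)\cap V_\mu=A\cap V_\mu$.
\end{Fact}

In particular $\delta$ is Mahlo, and the measurable cardinals are stationary in
it.

\begin{Fact}[Martin--Solovay]\label{ms}
Forcing of size less than some measurable cardinal does not change the truth of
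$\Sigma^1_3$ statements about reals of the ground model.
\end{Fact}

\section{Proof of Theorem B}

We shall prove the following statement. By Section~2.1 it implies Theorem~B.

\begin{thm}\label{general}
Let $\delta$ be Woodin, $\vec C$ a ladder system and $\vec T=(T_n:n<\omega)$ an
independent sequence of Suslin trees. There is a semiproper forcing
$\bP*\dot\bR$ of size $\delta$ which makes $\NS$ saturated and
$\Delta_1(\vec C,\vec T)$-definable.
\end{thm}

The forcing $\bP$ takes care of saturation and does no coding. The forcing $\bR$
takes care of definability and uses no large cardinal.

\subsection{The first iteration}

\subsubsection{Thin sequences}

We first describe what an antichain in a ccc extension leaves behind in the
ground model.

\begin{Definition}
A sequence $\vec E=(E_i:i<\omega_2)$ of subsets of $\omega_1$ is \emph{thin} if
there are clubs $B_{ii'}\subseteq\omega_1$, for $i,i'<\omega_2$, with the
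following property: there are no $\alpha<\omega_1$ and uncountable
$I\subseteq\omega_2$ such that $\alpha\in E_i\cap B_{ii'}$ for all $i,i'\in I$.
\end{Definition}

\begin{Lemma}\label{thin}
If there is no thin sequence of stationary sets, then $\NS$ is saturated in
every ccc extension.
\end{Lemma}

\begin{proof}
Suppose that a condition $p$ in a ccc forcing forces $(\dot S_i:i<\omega_2)$ to
be an antichain of stationary sets. Let $E_i$ be the set of all $\alpha$ such
that some $q\le p$ forces $\alpha\in\dot S_i$. Then $E_i$ is stationary. Every
club of the extension contains a ground model club, and by the ccc there are
clubs $B_{ii'}$ such that
$p\Vdash\dot S_i\cap\dot S_{i'}\cap B_{ii'}=\emptyset$ whenever $i\ne i'$. Put
$B_{ii}=\omega_1$.

Suppose that $\alpha\in E_i\cap B_{ii'}$ for all $i,i'\in I$. For $i\in I$ choose
$q_i\le p$ forcing $\alpha\in\dot S_i$. The $q_i$ are pairwise incompatible, so
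$I$ is countable. Hence $\vec E$ is thin.
\end{proof}

\subsubsection{The iterand}

\begin{Definition}
Let $\theta\ge\omega_3$ be regular, let $N\prec H(\theta)$ be countable, and let
$\alpha=N\cap\omega_1$. An ordinal $i<\omega_2$ is \emph{harmless} for $N$ if
$f(i)<\alpha$ for all $f:\omega_2\to\omega_1$ in $N$. We call $N$ \emph{closed}
if, for each thin $\vec E\in N$, every harmless $i$ with $\alpha\in E_i$ belongs
to $N$.
\end{Definition}

Note that $N$ is closed if and only if $N\cap H(\omega_3)$ is closed. If $i$ is
harmless for $N$, then
\[
 N(i)=\{f(i): f\in N\text{ is a function with domain }\omega_2\}
\]
is an elementary submodel of $H(\theta)$, by the Tarski--Vaught test. It
includes $N\cup\{i\}$ and has the same countable ordinals as $N$.

\begin{Lemma}\label{closed}
Every countable $N\prec H(\theta)$ is included in a closed
$N^*\prec H(\theta)$ with $N^*\cap\omega_1=N\cap\omega_1$.
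\end{Lemma}

\begin{proof}
Suppose not, and let $\alpha=N\cap\omega_1$. Build a continuous chain
$(N_\xi:\xi<\omega_1)$ of countable models with $N_0=N$ and
$N_\xi\cap\omega_1=\alpha$ as follows. Since $N_\xi$ is not closed, there are a
thin $\vec E^\xi\in N_\xi$ and a harmless $i_\xi\notin N_\xi$ with
$\alpha\in E^\xi_{i_\xi}$. Put $N_{\xi+1}=N_\xi(i_\xi)$.

By pressing down, $\vec E^\xi$ is one and the same $\vec E$ for all $\xi$ in an
uncountable set $Z$. Choose a witness $(B_{ii'})$ to the thinness of $\vec E$
in $N_{\min Z}$. For $\xi,\eta\in Z$ the club $B_{i_\xi i_\eta}$ belongs to a
model of the chain, and therefore contains $\alpha$. The $i_\xi$ are distinct,
so $\alpha$ and $I=\{i_\xi:\xi\in Z\}$ contradict the choice of the witness.
\end{proof}

Let $\bS$ consist of the continuous $\subseteq$-increasing sequences
$(X_\xi:\xi\le\gamma)$, $\gamma<\omega_1$, of closed submodels of $H(\omega_3)$.
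Repetitions are allowed, and the order is end-extension.

\begin{Lemma}\label{iterand}
The forcing $\bS$ is semiproper and preserves Suslin trees. It adds a continuous
chain of length $\omega_1$ of closed models of $V$ whose union is
$H(\omega_3)^V$. In particular it collapses $\omega_2$.
\end{Lemma}

\begin{proof}
A condition can be made arbitrarily long by repeating its last model. By
Lemma~\ref{closed} it can be extended so as to cover any given element of
$H(\omega_3)$. This gives the assertion about the chain.

Let $\theta$ be large, let $N\prec H(\theta)$ be countable, and let
$\bS,p\in N$. Take $N^*$ as in Lemma~\ref{closed} and put
$\alpha=N\cap\omega_1$. Choose a descending sequence $(p_n)$ in $\bS\cap N^*$,
starting at $p$, which meets every dense set in $N^*$. Its union is a chain of
length $\alpha$ exhausting the closed model $N^*\cap H(\omega_3)$. Putting this
model on top gives a condition $q\le p$. As $q$ is $N^*$-generic, it is
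$N$-semigeneric.

Now suppose that $N$ also contains a Suslin tree $U$ and a name $\dot A$ for a
maximal antichain of $U$. Given $p_n$, consider the set of $w\in U$ such that
some extension of $p_n$ forces some node $\le_U w$ into $\dot A$. This set is
dense and open in $U$ and belongs to $N^*$. Hence it includes a whole level
below $\alpha$, and that level is a subset of $N^*$. So for any $w$ on level
$\alpha$, some extension of $p_n$ in $N^*$ forces a predecessor of $w$ into
$\dot A$. There are only countably many such $w$, and we can treat them all
while choosing $(p_n)$. Then $q$ forces that $\dot A$ lies below level $\alpha$.
\end{proof}

\subsubsection{The model $W$}

Let $(\bP_\xi:\xi\le\delta)$ be the nice iteration which at each stage uses
$\bS$, as defined in the model reached at that stage. Let $G$ be generic for
$\bP=\bP_\delta$, and put $W=V[G]$. By Fact~\ref{nice}, $\bP$ is semiproper and
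preserves Suslin trees.

Let $\kappa\le\delta$ be Mahlo. The stages below $\kappa$ have size less than
$\kappa$, so $\bP_\kappa$ is a $\kappa$-cc direct limit, and we regard it as a
subset of $V_\kappa$. Every bounded subset of $\kappa$ in $V[G_\kappa]$ has a
name in $V_\kappa$. Since each step collapses the current $\omega_2$, we have
$\kappa=\omega_2=2^{\omega_1}$ in $V[G_\kappa]$.

\begin{thm}\label{nothin}
In $W$ there is no thin sequence of stationary sets.
\end{thm}

\begin{proof}
Suppose that $\vec E=(E_i:i<\delta)$ is one, with witness $(B_{ii'})$. Fix in
$V$ sequences of names $\dot E_i,\dot B_{ii'}\in V_\delta$ for these sets, each
of them a $\bP_\xi$-name for some $\xi<\delta$. Let $A\subseteq V_\delta$ code
$((\bP_\xi,\dot E_\xi):\xi<\delta)$. Choose $\kappa$ as in Fact~\ref{woodin} such
that $\dot E_i$ and $\dot B_{ii'}$ are $\bP_\kappa$-names for all $i,i'<\kappa$.
Then $\vec E\res\kappa$ and its witness belong to $V[G_\kappa]$, and
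$\vec E\res\kappa$ is thin there because $\omega_1$ is preserved.

Choose $\lambda\in(\kappa,\delta)$ such that $\dot E_\kappa$ is a
$\bP_\lambda$-name. Take $j:V\to M$ as in Fact~\ref{woodin}, for some $\mu$ with
$\bP_\lambda,\dot E_\kappa\in V_\mu$. Then $\bP_\lambda$ is an initial stage of
the iteration $j(\bP_\kappa)$, and $\dot E_\kappa$ is the $\kappa$-th term of
$j((\dot E_i:i<\kappa))$. By Fact~\ref{nice}, the quotient
$\bQ=j(\bP_\kappa)/G_\lambda$ is semiproper in $M[G_\lambda]$.

Let $(X_\alpha:\alpha<\omega_1)$ be the chain added at stage $\kappa$. Each
$X_\alpha$ is a closed model in $V[G_\kappa]$, and the union of the chain is
$H(\kappa^+)^{V[G_\kappa]}$. Working in $V[G_\kappa]$, choose a
$\bP_\kappa$-name $\dot x\in V$ for every $x$ in this union, and put
\[
 Z_\alpha=\{j(\dot x):x\in X_\alpha\}.
\]
Since ${}^\kappa M\subseteq M$ and $\bP_\kappa$ is $\kappa$-cc, $M[G_\kappa]$ is
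closed under $\omega$-sequences in $V[G_\kappa]$. So each $Z_\alpha$ is a
countable set of $M[G_\kappa]$. In $M[G_\lambda]$ fix a large regular $\theta$
and a wellorder of $H(\theta)$. Let $N_\alpha$ be the Skolem hull of
$Z_\alpha\cup\alpha\cup\{\kappa,G_\lambda,j(\bP_\kappa),\bQ\}$ in this structure.
Each $N_\alpha$ is a countable set of $M[G_\lambda]$, and
$(N_\alpha:\alpha<\omega_1)$ is a continuous chain in $W$. As $E_\kappa$ is
stationary in $W$, there is an $\alpha\in E_\kappa$ such that
\[
 N_\alpha\cap\omega_1=X_\alpha\cap\omega_1=\alpha
 \quad\text{and}\quad \vec E\res\kappa\in X_\alpha .
\]

Let $g$ be $\bQ$-generic over $W$ and contain an $N_\alpha$-semigeneric
condition, so that $N_\alpha[g]\cap\omega_1=\alpha$. Put $G^*=G_\lambda*g$. The
conditions of $\bP_\kappa$ have bounded support, so $j$ lifts to
$j:V[G_\kappa]\to M[G^*]$. Since $X_\alpha$ is countable,
\[
 j(X_\alpha)=j[X_\alpha]=\{\tau^{G^*}:\tau\in Z_\alpha\}\subseteq N_\alpha[g].
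\]
Now work in $M[G^*]$, where $j(\kappa)=\omega_2$. The model $j(X_\alpha)$ is
closed and meets $\omega_1$ in $\alpha$. For any $f:\omega_2\to\omega_1$ in
$j(X_\alpha)$ we have $f(\kappa)\in N_\alpha[g]\cap\omega_1=\alpha$. Thus
$\kappa$ is harmless for $j(X_\alpha)$. The thin sequence $j(\vec E\res\kappa)$
belongs to $j(X_\alpha)$, and its $\kappa$-th term is $E_\kappa$, which contains
$\alpha$. It follows that $\kappa\in j(X_\alpha)=j[X_\alpha]$. This is
impossible, because $\kappa$ is the critical point of $j$.
\end{proof}

\subsection{The second iteration}

We now work over $W$. All we use in defining and analysing $\bR$ is that
$2^{\omega_1}=\omega_2$, that $\vec C$ is a ladder system, and that $\vec T$ is
still independent.

\subsubsection{Adding and coding $D$}

Put $\Lambda=\omega_1\times\omega^{<\omega}$. As $L[\vec C]$ contains a ladder
system on $\omega_1$, it computes $\omega_1$ correctly. Let
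$\vec a=(a_v:v\in\Lambda)$ be the $<_{L[\vec C]}$-least sequence of infinite,
pairwise almost disjoint subsets of $\omega$. It is a
$\Sigma_1(\vec C)$-singleton in every $\omega_1$-preserving extension.

\begin{Definition}
A condition in $\bA$ is a triple $(d,s,k)$, where $d$ is a finite partial
function from $\Lambda$ to $2$, $s\in 2^{<\omega}$, and $k$ is a sequence of
length $|s|$ with $k(n)\in T_{2n+s(n)}$. We put $(d',s',k')\le(d,s,k)$ if
\begin{enumerate}
\item $d'\supseteq d$ and $s'\supseteq s$;
\item $k'(n)$ extends $k(n)$ for all $n<|s|$;
\item $s'(n)=0$ whenever $|s|\le n<|s'|$ and $n\in a_v$ for some $v$ with
$d(v)=1$.
\end{enumerate}
\end{Definition}

The first two coordinates of a generic filter give $D:\Lambda\to2$ and
$r\in2^\omega$.

\begin{Lemma}\label{base}
The forcing $\bA$ is ccc and forces the following.
\begin{enumerate}
\item For every $t\in\omega^{<\omega}$ and every finite partial function $e$
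from $\omega_1$ to $2$, there is an $n$ such that
$D(\alpha,t^\frown n)=e(\alpha)$ for all $\alpha\in\dom e$.
\item $D(v)=1$ if and only if $\{n\in a_v:r(n)=1\}$ is finite.
\item For every $n$, the tree $T_{2n+r(n)}$ has a cofinal branch and
$T_{2n+1-r(n)}$ is Suslin.
\end{enumerate}
\end{Lemma}

\begin{proof}
Among uncountably many conditions, uncountably many have the same $s$ and, by
the $\Delta$-system lemma, pairwise compatible $d$'s. By independence, two of
these have compatible $k$'s, and these two conditions are compatible. If
$n<|s|$, the same argument shows that the product of $T_{2n+1-s(n)}$ with the
part of $\bA$ below $(d,s,k)$ is ccc. So that tree remains Suslin. The nodes
$k(n)$ generate a cofinal branch of the other tree, which proves (3).

Item (1) holds because $d$ may be extended freely. In (2), the implication from
left to right follows from the definition of the order. If $d(v)=0$, choose a
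large $n\in a_v$ lying in no $a_w$ with $d(w)=1$. We can extend $s$ by zeros up
to $n$, put a $1$ at $n$, and extend $k$ by roots. This gives the converse by
density.
\end{proof}

\subsubsection{Adding the witnesses}

Work in a model containing the $\bA$-generic, and let $S\subseteq\omega_1$. The
conditions of $\bQ(S)$ are the pairs $(t,u)$ with $t\in\omega^{<\omega}$ and
$u\subseteq S$ finite. We put $(t',u')\le(t,u)$ if $t'\supseteq t$,
$u'\supseteq u$, and
\[
 D(\alpha,t'\res m)=0\quad\text{whenever }\alpha\in u\text{ and }|t|<m\le|t'|.
\]
Conditions with the same $t$ are compatible, so $\bQ(S)$ is $\sigma$-centered.

\begin{Lemma}\label{witness}
The forcing $\bQ(S)$ adds a real $x\in\omega^\omega$ with $\tr(x)=S$.
\end{Lemma}

\begin{proof}
Given $(t,u)$ and $\alpha\notin u$, Lemma~\ref{base}(1) provides an extension
$(t^\frown n,u)$ with $D(\alpha,t^\frown n)=1$. So the generic $t$'s form a real
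$x$, and no $\alpha\notin S$ lies in $\tr(x)$. On the other hand any
$\alpha\in S$ can be added to $u$, and this forces $\alpha\in\tr(x)$.
\end{proof}

Define a finite support iteration $(\bR_i:i\le\omega_2)$ by $\bR_0=\bA$ and
$\bR_{i+1}=\bR_i*\bQ(\dot S_i)$, where $\dot S_i$ is an $\bR_i$-name for a
stationary subset of $\omega_1$. Then $\bR=\bR_{\omega_2}$ is ccc.

Call a condition $p$ \emph{explicit} if each coordinate $p(i)$ in its support is
the check name of a pair $(t^p_i,u^p_i)$. We write $(d^p,s^p,k^p)$ for its
$\bA$-part, and put $t^p_i=u^p_i=\emptyset$ outside the support. Explicit
conditions are dense, by induction on the length of the iteration: at a
successor step, first extend $p\res i$ to decide $p(i)$, and then extend it to
an explicit condition. From now on all conditions are explicit.

Thus $|\bR_i|=\aleph_1$ for $i<\omega_2$, and there are only $\aleph_2$ nice
$\bR_i$-names for subsets of $\omega_1$. Each subset of $\omega_1$ in the final
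model appears at an earlier stage. If it is stationary at the end, it is
stationary at every stage at which it exists. By the usual bookkeeping, we can
therefore choose the $\dot S_i$ so that they list all stationary sets of the
final model.

Let $K$ be $\bR$-generic over $W$. Let $S_i=\dot S_i^K$, and let $x_i$ be the
real added by $\bQ(S_i)$. The tails of the iteration are ccc, so each $S_i$ is
stationary in $W[K]$. Hence \emph{the stationary sets of $W[K]$ are exactly the
sets $\tr(x_i)$, $i<\omega_2$.} We must show that no other real has a large
trace.

\begin{Lemma}\label{key}
In $W[K]$, if $x\in\omega^\omega$ is different from every $x_i$, then $\tr(x)$
is countable.
\end{Lemma}

\begin{proof}
Let $\dot x$ be a name for $x$ which is forced to lie in $\omega^\omega$. In
$W$, choose for each $m$ a maximal antichain $A_m$ of conditions deciding
$\dot x\res m$. Say that a condition $q$ \emph{mentions} $\beta<\omega_1$ if
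$\beta$ belongs to some $u^q_i$ or is the first coordinate of a point of
$\dom d^q$. Only countably many ordinals are mentioned by members of
$\bigcup_m A_m$. Let $\beta$ be any other countable ordinal. We show that
$\beta\notin\tr(x)$.

Otherwise there are $p\in K$ and $n<\omega$ such that
\begin{equation}\label{promise}
 p\Vdash\forall m\ge n\ \ \dot D(\beta,\dot x\res m)=0 .
\end{equation}
Choose $m\ge n$ so large that $t=x\res m$ is not an initial segment of any $x_i$
with $i\in\supp p$, and $(\beta,t)\notin\dom d^p$. Let $q\in A_m\cap K$, so that
$q\Vdash\dot x\res m=t$. Let $p'\in K$ extend both $p$ and $q$. We shall discard
enough of $p'$ to leave $D(\beta,t)$ undecided.

Put $F=\supp p\cup\supp q$. For $i\in F$ let $t_i=t_i^{p'}$, which is an initial
segment of $x_i$, and let $u_i=u^p_i\cup u^q_i$. Consider the finite set
\[
 \Gamma=\dom d^p\cup\dom d^q\cup
 \{(\alpha,t_i\res l): i\in F,\ \alpha\in u_i,\ l\le|t_i|\}.
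\]
We claim that $(\beta,t)\notin\Gamma$. It is not in $\dom d^p$ by the choice of
$m$, and not in $\dom d^q$ since $q$ does not mention $\beta$. If
$\beta\in u_i$, then $\beta\in u^p_i$ for the same reason. So $i\in\supp p$, and
$t$ is not an initial segment of $t_i$. This proves the claim.

Let $d$ be the extension of $D\res\Gamma$ by the value $d(\beta,t)=1$. Let $p^*$
have $\bA$-part $(d,s^{p'},k^{p'})$, support $F$, and coordinates $(t_i,u_i)$ for
$i\in F$. This is a finite object built from elements of $W$, so it lies in $W$.
We check by induction on $i$ that $p^*\res i$ is a condition below $p\res i$ and
$q\res i$.

For the $\bA$-part, we have $d\supseteq d^p\cup d^q$. The other clauses in the
order of $\bA$ do not refer to the first coordinate of the stronger condition,
so they are inherited from $p'\le p,q$. Now let $i\in F$. By induction
$p^*\res i$ extends $p\res i$ and $q\res i$, so it forces
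$u_i\subseteq\dot S_i$. Thus it forces $(t_i,u_i)$ to be a condition. Since
$p'\in K$ extends $p$ and $q$, the pair $(t_i,u_i)$ extends $p(i)$ and $q(i)$ in
$\bQ(S_i)$. This fact depends only on $D\res\Gamma$, so $p^*\res i$ forces it.
Limit steps and coordinates outside $F$ are trivial.

Hence $p^*\le p,q$. But $p^*$ forces $\dot x\res m=t$ and $\dot D(\beta,t)=1$,
contradicting \eqref{promise}.
\end{proof}

\subsubsection{The definition of stationarity}

\begin{proof}[Proof of Theorem~\ref{general}]
The forcing $\bP*\dot\bR$ is semiproper and has a dense subset of size $\delta$.
By Theorem~\ref{nothin} and Lemma~\ref{thin}, $\NS$ is saturated in $W[K]$.

The part of $\bR$ after $\bA$ is a finite support iteration of
$\sigma$-centered forcings. It is therefore Knaster and preserves Suslin trees.
By Lemma~\ref{base}(3), $r$ is the unique element of $2^\omega$ in $W[K]$ such
that $T_{2n+r(n)}$ has a cofinal branch for every $n$. So $r$ is a
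$\Sigma_1(\vec T)$-singleton. By Lemma~\ref{base}(2), $D$ is a
$\Sigma_1(\vec C,\vec T)$-singleton.

Lemma~\ref{key} and the sentence preceding it give $(*)$. In $(*)$,
``uncountable'' may be read as ``unbounded in $\omega_1$'', and $\omega_1$ is
the union of the domain of $\vec C$. So stationarity is
$\Sigma_1(\vec C,\vec T)$. Nonstationarity is $\Sigma_1(\omega_1)$, and the
theorem follows.
\end{proof}

\section{Working over $M_1$}

To prove Theorem~A we need parameters $\vec C,\vec T\in M_1$ which are
$\Sigma_1(\omega_1)$-singletons in the final model. We use two published
properties of $M_1$. Both are assertions about $M_1$ itself, and not about its
generic extensions.

\begin{Fact}[Steel]\label{steel}
The following hold in $M_1$.
\begin{enumerate}
\item There is a $\Sigma^1_3$ formula $\psi$ such that every real satisfying
$\psi$ codes a countable initial segment of $M_1$, and the heights of these
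segments are unbounded in $\omega_1$.
\item Let $\cM$ be an initial segment of $M_1$ of height greater than $\omega_1$
with $\rho_\omega(\cM)=\omega_1$. Then the transitive collapse of any countable
$X\prec\cM$ is an initial segment of $M_1$.
\end{enumerate}
\end{Fact}

Item (1) is the basis of the $\Delta^1_3$ wellorder of the reals of $M_1$; see
\cite[Lemma 1.7 and the proof of Theorem 4.5]{St1}. Item (2) is an instance of
condensation \cite[Theorem 5.1]{St2}. The ultrapower alternative in that theorem
does not arise: for $\alpha=X\cap\omega_1$, the model $M_1|\alpha$ has no
uncountable cardinal, so no extender is indexed at $\alpha$.

\begin{Lemma}\label{parameters}
In $M_1$ there are a ladder system and an independent $\omega$-sequence of
Suslin trees which are definable over $M_1|\omega_1$ without parameters.
\end{Lemma}

\begin{proof}
Work in $M_1$, and let ``least'' refer to its order of construction. For the
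ladder system take the least ladder at each limit ordinal.

For the trees we follow Jensen's construction and build a tree
$U\subseteq\omega^{<\omega_1}$ level by level. Every node receives all its
one-step extensions. At a limit $\alpha$, let $\cM_\alpha$ be the least initial
segment of $M_1$ which contains $U\res\alpha$ and in which $\alpha$ is
countable. Level $\alpha$ is the least countable set of cofinal branches of
$U\res\alpha$ such that every node lies on one of them, and any $l$ distinct
ones generate a filter meeting all dense subsets of $(U\res\alpha)^l$ in
$\cM_\alpha$. Since $\cM_\alpha$ is countable, a sufficiently generic filter on
the finite support power of $U\res\alpha$ provides such a set. This recursion is
definable over $M_1|\omega_1$. Let $T_n$ be the cone above $\langle n\rangle$.

Let $A$ be a maximal antichain in the levelwise product of
$T_{n_1},\dots,T_{n_l}$, where the indices are distinct. Let $\mathcal D$ be the
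dense set of tuples in $U^l$ which either extend a member of $A$ or are
incompatible with $(\langle n_1\rangle,\dots,\langle n_l\rangle)$. Choose
$X\prec\cM$ as in Fact~\ref{steel}(2) with $U,\mathcal D\in X$, and put
$\alpha=X\cap\omega_1$. The collapse of $X$ is an initial segment of $M_1$ in
which $\alpha$ is uncountable, so it is included in $\cM_\alpha$. Hence
$\mathcal D\cap(U\res\alpha)^l$ belongs to $\cM_\alpha$, and it is dense in
$(U\res\alpha)^l$ by elementarity. A node on level $\alpha$ of the product is a
tuple of distinct branches. So it extends a member of $\mathcal D$, and hence a
member of $A$, of height less than $\alpha$. Thus $A$ is countable.
\end{proof}

The next lemma lets us carry Fact~\ref{steel}(1) over to the final model. It
holds for any ground model $V$ as in Theorem~\ref{general}.

\begin{Lemma}\label{absolute}
The models $V$ and $W[K]$ satisfy the same $\Sigma^1_3$ statements about reals
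of $V$.
\end{Lemma}

\begin{proof}
It is enough to show that every real $x\in W[K]$ lies in an extension of $V$ by
a forcing of size less than $\delta$. Indeed, if $x$ witnesses a $\Sigma^1_3$
statement in $W[K]$, it does so in that extension by Shoenfield absoluteness,
and Fact~\ref{ms} applies. Upward absoluteness also follows from Shoenfield's
theorem.

We may assume that $\bR$ has underlying set $\delta$. Let $\dot x\in W$ be a
nice $\bR$-name for $x$; it involves only countably many conditions. In $V$,
take a large $\theta$ and a model $Y\prec H(\theta)$ which contains $\bP$ and
$\bP$-names for $\bR$ and $\dot x$, and satisfies $Y\cap V_\delta=V_\kappa$ for
a Mahlo cardinal $\kappa<\delta$. Since $\bP$ is $\delta$-cc, its antichains in
$Y$ are subsets of $Y$. So $Y[G]\prec H(\theta)^W$ meets $\delta$ in $\kappa$,
and its transitive collapse is $\bar Y[G_\kappa]$, where $\bar Y$ is the
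collapse of $Y$. It follows that the suborder $\bR\cap\kappa$ belongs to
$V[G_\kappa]$, and that $\dot x$ is an $(\bR\cap\kappa)$-name in $V[G_\kappa]$.

Let $A\in V[G_\kappa]$ be a maximal antichain of $\bR\cap\kappa$. By
elementarity it is an antichain of $\bR$. So it is countable in $W$, and hence
in $V[G_\kappa]$. Then $A$ has a name in $V_\kappa\subseteq Y$, so $A\in Y[G]$.
By elementarity again, $A$ is maximal in $\bR$. Therefore $K\cap\kappa$ is
generic over $V[G_\kappa]$, and $x\in V[G_\kappa][K\cap\kappa]$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Apply Theorem~\ref{general} to $V=M_1$, its Woodin cardinal, and the parameters
$\vec C,\vec T$ of Lemma~\ref{parameters}. It suffices to show that
$M_1|\omega_1$ is a $\Sigma_1(\omega_1)$-singleton in $W[K]$. For then $\vec C$
and $\vec T$ are too, as satisfaction is $\Delta_1$.

Let $y\in M_1$ satisfy $\psi$ in $M_1$. By Lemma~\ref{absolute} it satisfies
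$\psi$ in $W[K]$. Consider the statement
\begin{quote}
every $z$ satisfying $\psi$ codes a wellfounded premouse, and of the two
premice coded by $y$ and $z$, one is an initial segment of the other.
\end{quote}
It is $\Pi^1_3(y)$ and true in $M_1$, so it is true in $W[K]$. Now let
$z\in W[K]$ satisfy $\psi$. As $\omega_1$ is preserved, we can choose $y$ to
code a premouse of greater height than the one coded by $z$. Hence $z$ codes an
initial segment of $M_1$.

Thus in $W[K]$ the structure $M_1|\omega_1$ is the unique $\mathcal N$ with the
following property. There is a set of reals, all satisfying $\psi$, which code
premice whose heights are unbounded in $\omega_1$ and whose union is
$\mathcal N$. This set can be taken of size $\aleph_1$. By Shoenfield's tree
representation, $\psi$ is equivalent over $H(\omega_2)$ to a
$\Sigma_1(\omega_1)$ formula. So the property is $\Sigma_1(\omega_1)$, as
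required.
\end{proof}

By \cite{LSS}, $\NS$ is not $\Delta_1(\omega_1)$-definable if there is a Woodin
cardinal with a measurable cardinal above it. So Theorem~B cannot do without
parameters altogether. Our proof uses both of them, and we leave open whether
this is necessary.

\begin{Question}
Does Theorem~B remain true with $\vec C$ as the only parameter? Does it remain
true with $T$ as the only parameter?
\end{Question}

\end{document}
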